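\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\ext}{\mathrm{ex}(\sP_\mu)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Case}[1]{\ensuremath{(\mathbf{C#1})}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}

\title[The Tsirelson--Yor trichotomy on compact groups]
{A short proof of the trichotomy for the Tsirelson--Yor equation
on compact groups}
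\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\eta_k=\eta_{k-1}\xi_k$, indexed by the negative integers
and driven by independent noise, is considered on a compact group.
Akahori, Uenishi and Yano showed that the group acts transitively on the
extremal solutions, and they characterized uniqueness in law and existence
of a strong solution by two subgroups. A short proof of these theorems is
given. It rests on one passage to the limit in the convolution equation for
the marginal laws. No coupling, tail $\sigma$-field, martingale or limit
theorem for infinite products is needed.
\end{abstract}

\maketitle

\section{Introduction}

Two questions are asked of a stochastic equation: whether the law of its
solution is \emph{unique}, and whether some solution is \emph{strong}, that
is, a function of the driving noise. There are four possible answers:
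\begin{center}
\begin{tabular}{c||c|c}
 & uniqueness holds & uniqueness fails \\
\hline\hline
some solution is strong & \Case{0} & \Case{2} \\
\hline
no solution is strong & \Case{1} & \Case{3}
\end{tabular}
\end{center}
A solvable stochastic differential equation with pathwise uniqueness belongs
to \Case{0}, by the theorem of T.~Yamada and S.~Watanabe \cite{YW}. The
example of B.~Tsirelson \cite{Tsi} belongs to \Case{1}. Behind that example
lies a recursion on the torus in negative time, which M.~Yor \cite{Yor}
analysed for arbitrary independent noise. See \cite{YY} for a survey.

J.~Akahori, C.~Uenishi and K.~Yano \cite{AUY} replaced the torus by a compact
group $G$ and studied the equation
\begin{equation}\label{eq:main}
\eta_k=\eta_{k-1}\,\xi_k,\qquad k\in-\N,
\end{equation}
where the laws $\mu=(\mu_k)$ of the noise variables $\xi_k$ are arbitrary.
The laws of the solutions form a convex set, on which $G$ acts by left
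translation of paths. Let $H_\mu(\bP)$ be the isotropy subgroup of a solution
$\bP$. Let $H^s_\mu$ be the common kernel of the irreducible representations
$\rho$ such that, under an extremal solution, every $\rho(\eta_k)$ is a
function of the noise up to time $k$. Their main results are the following.

\begin{thm}[{\cite[Theorem 1.3]{AUY}}]\label{thm:trans}
The extremal solutions form a single $G$-orbit.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{AUY}}]\label{thm:tri}
Suppose that $G\ne\{e\}$, and let $\bP$ be any extremal solution.
Then \Case{0} is impossible, and the other cases are determined as follows.
\begin{enumerate}
\item[(i)] \Case{1} holds if and only if $H_\mu(\bP)=G$.
\item[(ii)] \Case{2} holds if and only if $H^s_\mu=\{e\}$. In this case the
strong solutions are exactly the extremal ones.
\item[(iii)] \Case{3} holds if and only if $H_\mu(\bP)\ne G$ and
$H^s_\mu\ne\{e\}$.
\end{enumerate}
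\end{thm}

In \cite{AUY}, Theorem \ref{thm:trans} is proved by coupling two solutions
over the same noise, in the manner of Yamada and Watanabe, and disintegrating
the coupling along a tail random variable. Theorem \ref{thm:tri} then uses
the equivalence of extremality with tail triviality, and a theorem of
van Kampen on representations. S.~N.~Evans and T.~Gordeeva \cite[\S2]{EG}
carry out the coupling and tail arguments in detail, for projective systems
of groups. T.~Hirayama and K.~Yano \cite{HY} give a finer description of the
solutions for metrizable $G$. They show in particular that a strong solution
exists exactly when $H_\mu(\bP)=\{e\}$. Their approach builds on \cite{AUY}
and on the theorems of Kloss, Tortrat and Csisz\'ar \cite{Csi} about infinite
products of independent random variables.

\medskip

Our aim is to prove both theorems without these tools. The marginal laws
$\lambda_k$ of any solution satisfy
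\begin{equation}\label{eq:iter}
\lambda_k=\lambda_n*\mu_{n,k},\qquad
\mu_{n,k}:=\mu_{n+1}*\cdots*\mu_k,\qquad n<k.
\end{equation}
We let $n\to-\infty$ in both factors, using compactness. The second factor
does not depend on the solution, so \emph{every solution is a mixture of
translates of one fixed solution $\bP^o$}. This gives Theorem
\ref{thm:trans}. Applied to $\bP^o$ itself, the same identity shows that at
suitable remote times $\eta_n$ is close to $H_\mu(\bP^o)$ with high
probability. Modulo this subgroup, $\eta_k$ is then close to
$\xi_{n+1}\cdots\xi_k$, and this gives Theorem \ref{thm:tri}. Beyond basic
measure theory, we use only the existence of an extremal point
(Krein--Milman) and the Peter--Weyl theorem.

The argument also identifies $H^s_\mu$.

\begin{thm}\label{thm:closure}
For every extremal solution $\bP$, the group $H^s_\mu$ is the smallest closed
normal subgroup containing $H_\mu(\bP)$.
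\end{thm}

This contains \cite[Theorem 1.5]{AUY}, which states that
$H_\mu(\bP)\subset H^s_\mu$, with equality for abelian $G$. As a supplement,
Theorem \ref{thm:noise} recovers the comparison with the Fourier transforms
of the noise in \cite[Theorem 5.1]{AUY}, with one inclusion improved to an
equality. For metrizable $G$ these two refinements could also be deduced from
the structure theorem of \cite{HY}.

The ingredients of our proof are classical. Limit points of products of
transition matrices were used by A.~N.~Kolmogorov \cite{Kol} to construct
Markov chains with an infinite past. Limit points of $\mu_{n,k}$ are basic to
Csisz\'ar's work \cite{Csi}, and the measure $\gamma^o$ below is what is
known in that theory as a tail idempotent. The solution $\bP^o$ appears in
\cite[Proposition 2.1]{EG}, where it serves to prove existence. For
stationary noise, C.~R.~E.~Raja \cite[\S4]{Raja} passes to the limit in an
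analogue of \eqref{eq:iter}, with the help of a convergence theorem for
shifted convolution powers. Our contribution is to observe that a mere limit
point, together with the definition of an extremal point, is enough for
Theorems \ref{thm:trans} and \ref{thm:tri}.

\medskip

Section \ref{sec:pre} contains the definitions, and section \ref{sec:unif}
treats the uniform solution. Theorem \ref{thm:trans} is proved in section
\ref{sec:trans} and Theorem \ref{thm:closure} in section \ref{sec:Hs}.
After two examples in section \ref{sec:ex}, we deduce Theorem \ref{thm:tri}
and prove the supplement in section \ref{sec:proof}. The substance of the
argument is in Theorem \ref{thm:key} and Proposition \ref{prop:key}.

\section{Definitions and preliminaries}\label{sec:pre}

Let $G$ be a compact Hausdorff group with unit $e$, and let
$\N=\{0,1,2,\dots\}$. We give $G$ the $\sigma$-field generated by the
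continuous functions, which is the Borel $\sigma$-field when $G$ is
metrizable. Probability measures on $G$ are identified with their regular
Borel extensions. They form a weakly compact convex set $M(G)$. Convolution
is jointly continuous on $M(G)$: for $f\in C(G)$, the function $f(gh)$ is a
uniform limit of finite sums $\sum_i u_i(g)v_i(h)$ with $u_i,v_i\in C(G)$.

Let $\eta=(\eta_k)$ be the coordinate process on $G^{-\N}$, and put
\[
\xi_k=\eta_{k-1}^{-1}\eta_k,\qquad
\F^\eta_k=\sigma(\eta_j:j\le k),\qquad
\F^\xi_k=\sigma(\xi_j:j\le k).
\]
A sequence $\mu=(\mu_k:k\in-\N)$ in $M(G)$ is fixed throughout.

\begin{defi}
A \emph{solution} of \eqref{eq:main} is a probability measure $\bP$ on
$(G^{-\N},\F^\eta_0)$ under which each $\xi_k$ has law $\mu_k$ and is
independent of $\F^\eta_{k-1}$; that is,
\begin{equation}\label{eq:sol}
\bP(A\cap\{\xi_k\in\cdot\,\})=\bP(A)\,\mu_k(\cdot),
\qquad A\in\F^\eta_{k-1},\ k\in-\N.
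\end{equation}
It is \emph{strong} if $\F^\eta_k\subset\F^\xi_k$ up to $\bP$-null sets for
every $k$. We write $\sP_\mu$ for the convex set of solutions and $\ext$ for
the set of its extremal points. \emph{Uniqueness in law} means that $\sP_\mu$
has just one element.
\end{defi}

An \emph{entrance law} is a sequence $(\lambda_k)$ in $M(G)$ such that
$\lambda_k=\lambda_{k-1}*\mu_k$ for all $k\in-\N$. The next two lemmas are
well known (see \cite{AUY,HY}); we include direct proofs.

\begin{lem}\label{lem:ent}
The map sending a solution to the sequence of its marginal laws is an affine
bijection of $\sP_\mu$ onto the set of entrance laws.
\end{lem}

\begin{proof}
Under a solution, $\eta_n,\xi_{n+1},\dots,\xi_0$ are independent. Hence the
marginals $\lambda_k$ form an entrance law, and the law of
$(\eta_n,\dots,\eta_0)$ is the image of
$\lambda_n\otimes\mu_{n+1}\otimes\cdots\otimes\mu_0$ under the map taking
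partial products. This proves injectivity. Conversely, for any entrance law
these images are consistent in $n$. Their Kolmogorov extension satisfies
\eqref{eq:sol} for cylinder sets $A\in\F^\eta_{k-1}$, and therefore for all
$A\in\F^\eta_{k-1}$.
\end{proof}

\begin{lem}\label{lem:strong}
Every strong solution is extremal.
\end{lem}

\begin{proof}
Let $\bP=(\bP^1+\bP^2)/2$ be strong, with $\bP^1,\bP^2\in\sP_\mu$. Any event
$A$ differs from some $A'\in\F^\xi_0$ by a $\bP$-null set, which is also
$\bP^i$-null. All solutions agree on $\F^\xi_0$, so
$\bP^i(A)=\bP^i(A')=\bP(A')=\bP(A)$.
\end{proof}

By Lemma \ref{lem:ent} we regard $\sP_\mu$ as a closed, hence compact, convex
subset of $M(G)^{-\N}$. If $\bP$ has entrance law $(\lambda_k)$ and
$\gamma\in M(G)$, we write $\gamma*\bP$ for the solution with entrance law
$(\gamma*\lambda_k)$. The map $\gamma\mapsto\gamma*\bP$ is affine and
continuous.

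For $g\in G$, let $T_g\bP$ be the law of $g\eta=(g\eta_k)$ under $\bP$.
Observe that
\begin{equation}\label{eq:inv}
\text{the paths $\eta$ and $g\eta$ have the same noise $\xi$.}
\end{equation}
Thus $T_g\bP$ is a solution, namely $\delta_g*\bP$. The maps $T_g$ form an
action of $G$ on $\sP_\mu$ by affine bijections, so they preserve $\ext$.
The isotropy subgroup
\[
H_\mu(\bP)=\{g\in G:T_g\bP=\bP\}
\]
is closed, and $H_\mu(T_g\bP)=gH_\mu(\bP)g^{-1}$.

\section{The uniform solution}\label{sec:unif}

Let $\nu$ be the normalized Haar measure of $G$. We record the following
result for completeness; it is not used later.

\begin{thm}[\cite{Yor,AUY}]
There is exactly one solution $\bP^*_\mu$ whose marginals all equal $\nu$.
Under it, each $\eta_k$ is independent of $\F^\xi_0$. It is non-strong if
$G\ne\{e\}$.
\end{thm}

\begin{proof}
Since $\nu*\mu_k=\nu$, Lemma \ref{lem:ent} gives $\bP^*_\mu$, and every $T_g$
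fixes it. For $A\in\F^\xi_0$, the measure
$\bP^*_\mu(A\cap\{\eta_k\in\cdot\,\})$ is therefore left invariant by
\eqref{eq:inv}, so it equals $\bP^*_\mu(A)\,\nu$. If $\bP^*_\mu$ is strong,
then $\eta_0$ is independent of itself, so $\nu$ is a point mass and
$G=\{e\}$.
\end{proof}

\section{Transitivity on the set of extremal points}\label{sec:trans}

Fix a free ultrafilter on $-\N$, and write $\Lim_n$ for the limit along it.
This operation selects a cluster point, as $n\to-\infty$, of every sequence
in a compact Hausdorff space. It ignores finitely many terms, and it commutes
with continuous maps of one or several variables. For metrizable $G$,
subsequences would serve as well; see Remark \ref{rem:sub}.

With $\mu_{n,k}$ as in \eqref{eq:iter}, put
\begin{equation}\label{eq:def}
\lambda^o_k=\Lim_n\mu_{n,k},\qquad \gamma^o=\Lim_n\lambda^o_n .
\end{equation}
Since $\mu_{n,k}=\mu_{n,k-1}*\mu_k$ for $n<k-1$, the sequence $(\lambda^o_k)$
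is an entrance law. Let $\bP^o$ be the corresponding solution. The following
is a more precise form of Theorem \ref{thm:trans}.

\begin{thm}\label{thm:key}
\leavevmode
\begin{enumerate}
\item[(i)] If a solution $\bP$ has entrance law $(\lambda_k)$, then
$\bP=\gamma*\bP^o$ with $\gamma=\Lim_n\lambda_n$.
\item[(ii)] $\ext=\{T_g\bP^o:g\in G\}$.
\item[(iii)] The support of $\gamma^o$ is contained in $H_\mu(\bP^o)$.
\end{enumerate}
\end{thm}

\begin{proof}
$1^\circ$). Applying $\Lim_n$ to $\lambda_k=\lambda_n*\mu_{n,k}$ gives
$\lambda_k=\gamma*\lambda^o_k$. This is (i).

$2^\circ$). We claim that
\begin{equation}\label{eq:supp}
\bP=\gamma*\bP^o\in\ext
\quad\Longrightarrow\quad
\bP=T_g\bP^o\ \text{ for all } g\in\supp\gamma .
\end{equation}
Let $U$ be an open neighbourhood of $g\in\supp\gamma$, so that $\gamma(U)>0$,
and put $\gamma_U=\gamma(\,\cdot\mid U)$. Either $\gamma_U=\gamma$, or
\[
\bP=\gamma(U)\,(\gamma_U*\bP^o)+\gamma(U^c)\,(\gamma_{U^c}*\bP^o)
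\]
is a convex combination of solutions with positive weights. In both cases
$\bP=\gamma_U*\bP^o$. As $U$ shrinks to $g$ we have $\gamma_U\to\delta_g$,
and \eqref{eq:supp} follows.

$3^\circ$). A non-empty compact convex set in a Hausdorff locally convex
space has an extremal point (Krein--Milman), so $\ext\ne\emptyset$. By (i)
and \eqref{eq:supp}, $\ext$ lies in the orbit of $\bP^o$. Being
$G$-invariant, it is the whole orbit, which is (ii). In particular $\bP^o$ is
extremal. Since $\bP^o=\gamma^o*\bP^o$ by (i), the claim \eqref{eq:supp}
gives (iii).
\end{proof}

Step $2^\circ$ is the usual argument that an extremal point is not the
barycentre of a non-degenerate measure; compare \cite[\S1]{Phe}. By (ii), the
map $g\mapsto T_g\bP^o$ induces a continuous bijection of the compact space
$G/H_\mu(\bP^o)$ onto $\ext$, and hence a homeomorphism.

\begin{rem}\label{rem:sub}
If $G$ is metrizable, choose by a diagonal argument a sequence
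$n_j\to-\infty$ along which $\mu_{n_j,k}$ converges for every $k$. For each
solution, pass to a further subsequence along which $\lambda_{n_j}$
converges. These limits can replace $\Lim$ throughout the paper.
\end{rem}

\section{The subgroup $H^s_\mu$}\label{sec:Hs}

Let $\sG$ be the collection of continuous irreducible unitary representations
$\rho$ of $G$, each acting on a finite-dimensional space $V^\rho$. The
Peter--Weyl theorem \cite[Chapter 5]{Fol} states that their matrix entries
span a dense subspace of $C(G)$. In particular these entries separate the
points of $G$ and generate its $\sigma$-field.

For a solution $\bP$, put
\[
\sH^s_\mu(\bP)=\{\rho\in\sG:\ \rho(\eta_k)\text{ is $\bP$-a.s.\
$\F^\xi_k$-measurable for every }k\}.
\]
Since the matrix entries generate the $\sigma$-field of $G$,
\begin{equation}\label{eq:PW}
\bP\text{ is strong}\iff\sH^s_\mu(\bP)=\sG .
\end{equation}
By \eqref{eq:inv} and the identity $\rho(g\eta_k)=\rho(g)\rho(\eta_k)$, we
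have $\sH^s_\mu(T_g\bP)=\sH^s_\mu(\bP)$. So, by Theorem \ref{thm:key}(ii),
all extremal solutions give the same class $\sH^s_\mu$. As in \cite{AUY},
define
\[
H^s_\mu=\bigcap_{\rho\in\sH^s_\mu}\ker\rho .
\]

\begin{prop}\label{prop:key}
For every extremal solution $\bP$,
\[
\sH^s_\mu=\{\rho\in\sG:\ H_\mu(\bP)\subset\ker\rho\}.
\]
\end{prop}

\begin{proof}
Kernels are normal and the groups $H_\mu(\bP)$, $\bP\in\ext$, are conjugate.
We may therefore take $\bP=\bP^o$.

$1^\circ$). Let $\rho\in\sH^s_\mu$, so that $\rho(\eta_0)=F(\xi)$ a.s.\ for
some measurable $F$. If $h\in H_\mu(\bP^o)$, then $h\eta$ has the same law
and the same noise as $\eta$. Hence $\rho(h\eta_0)=F(\xi)=\rho(\eta_0)$ a.s.,
and $\rho(h)=\id$.

$2^\circ$). Conversely, let $H_\mu(\bP^o)\subset\ker\rho$. Since
$\eta_k=\eta_n\xi_{n+1}\cdots\xi_k$ and $\rho$ is unitary, we have, in the
operator norm,
\[
\bE^o\bigl\|\rho(\eta_k)-\rho(\xi_{n+1}\cdots\xi_k)\bigr\|
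=\int_G\|\rho(g)-\id\|\,\lambda^o_n(dg),\qquad n<k .
\]
Applying $\Lim_n$ to the right side gives $\int\|\rho(g)-\id\|\,\gamma^o(dg)$,
which is $0$ by Theorem \ref{thm:key}(iii). Thus $\rho(\eta_k)$ is an
$L^1$-limit of $\F^\xi_k$-measurable matrices, and $\rho\in\sH^s_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $N$ be the smallest closed normal subgroup containing $H_\mu(\bP)$. By
Proposition \ref{prop:key}, $\sH^s_\mu$ consists of the irreducible
representations of $G/N$, lifted to $G$. These separate the points of $G/N$,
so their common kernel in $G$ is $N$.
\end{proof}

We now state the supplement, which is not needed for Theorem \ref{thm:tri}.
For $\rho\in\sG$, put $R_k=\int\rho\,d\mu_k$ and, following \cite{AUY},
\[
r^1_k[\rho]=\lim_{n\to-\infty}\|R_{n+1}\cdots R_k\|,\qquad
r^2_k[\rho]=\lim_{n\to-\infty}|\det(R_{n+1}\cdots R_k)| .
\]
Both limits are monotone, because $\|R_j\|\le1$ and hence $|\det R_j|\le1$.
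For $i=1,2$, let $\sH^i_\mu$ be the class of those $\rho$ with
$r^i_k[\rho]>0$ for some $k$, and let $H^i_\mu$ be their common kernel.

\begin{thm}\label{thm:noise}
We have $\sH^1_\mu\supset\sH^s_\mu=\sH^2_\mu$ and, for every extremal
solution $\bP$,
\[
H^1_\mu\subset H_\mu(\bP)\subset H^s_\mu=H^2_\mu .
\]
The four groups coincide if $G$ is abelian.
\end{thm}

The proof is in section \ref{sec:proof}. In \cite[Theorem 5.1]{AUY} the two
equalities appear as the inclusions $\sH^s_\mu\supset\sH^2_\mu$ and
$H^s_\mu\subset H^2_\mu$; see also \cite[\S3]{EG}.

\section{Examples}\label{sec:ex}

\begin{exa}
Let $\mu_k=\delta_a$ for all $k$, where $a\ne e$. Then
$\mu_{n,k}=\delta_{a^{k-n}}$ does not converge as $n\to-\infty$, so an
ordinary limit cannot be used in \eqref{eq:def}. With $b=\Lim_n a^{-n}$, the
solution $\bP^o$ is the deterministic path $\eta_k=ba^k$. It is strong, its
isotropy subgroup is trivial, and $\gamma^o=\delta_e$.
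\end{exa}

\begin{exa}
Let every $\mu_k$ be the normalized Haar measure $\nu_K$ of a closed subgroup
$K$. Then $\lambda^o_k=\gamma^o=\nu_K$ and $H_\mu(\bP^o)=K$, so every closed
subgroup occurs as an isotropy subgroup. For $G=\mathfrak S_3$ and
$K=\{e,(12)\}$, Theorem \ref{thm:closure} gives $H^s_\mu=\mathfrak S_3$. This
is the example of \cite[\S6]{AUY} in which the two subgroups differ.
\end{exa}

\section{Proofs of the trichotomy and of its supplement}\label{sec:proof}

In this section we write $H=H_\mu(\bP^o)$.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Since $H_\mu(\bP)$ is conjugate to $H$, we may take $\bP=\bP^o$.

$1^\circ$). \emph{Uniqueness in law holds if and only if $H=G$.}
If $\bP^o$ is the only solution, then every $T_g$ fixes it. Conversely, if
every $T_g$ fixes $\bP^o$, then $\gamma*\bP^o=\bP^o$ for all $\gamma\in M(G)$.
By Theorem \ref{thm:key}(i) there is then no other solution.

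$2^\circ$). \emph{A strong solution exists if and only if $H^s_\mu=\{e\}$.}
Since $\sG$ separates points, Proposition \ref{prop:key} gives
\[
\sH^s_\mu=\sG\ \Longrightarrow\ H^s_\mu=\{e\}\ \Longrightarrow\
H=\{e\}\ \Longrightarrow\ \sH^s_\mu=\sG .
\]
By \eqref{eq:PW}, all extremal solutions are strong if these equivalent
conditions hold, and none is strong otherwise. The non-extremal solutions are
never strong, by Lemma \ref{lem:strong}.

$3^\circ$). As $G\ne\{e\}$, the conditions $H=G$ and $H=\{e\}$ exclude each
other. This rules out \Case{0}, and (i)--(iii) follow from $1^\circ$ and
$2^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
$1^\circ$). Fix $\rho\in\sG$ and put
\[
L_k=\int\rho\,d\lambda^o_k=\Lim_nR_{n+1}\cdots R_k,\qquad
\Pi=\int\rho\,d\gamma^o=\Lim_kL_k .
\]
Then $r^1_k[\rho]=\|L_k\|$ and $r^2_k[\rho]=|\det L_k|$. Moreover
$L_k=\Pi L_k$, by Theorem \ref{thm:key}(i). Together with $\Pi=\Lim_kL_k$,
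this shows that $\rho\in\sH^1_\mu$ if and only if $\Pi\ne0$, and that
$\rho\in\sH^2_\mu$ if and only if $\det\Pi\ne0$.

$2^\circ$). Let $W\subset V^\rho$ be the space of vectors fixed by $H$. For
$h\in H$ we have $\rho(h)L_k=L_k$, and hence $\rho(h)\Pi=\Pi$. Also $\Pi$ is
the identity on $W$, by Theorem \ref{thm:key}(iii). So the range of $\Pi$ is
$W$. It follows that $\rho\in\sH^1_\mu$ if and only if $W\ne\{0\}$, and that
$\rho\in\sH^2_\mu$ if and only if $W=V^\rho$. Proposition \ref{prop:key} now
gives $\sH^1_\mu\supset\sH^s_\mu=\sH^2_\mu$ and
$H_\mu(\bP)\subset H^s_\mu=H^2_\mu$.

$3^\circ$). Let $g\in H^1_\mu$. For each $\rho$, either $\rho(g)=\id$ or all
the $L_k$ vanish, so $\rho(g)L_k=L_k$. By the Peter--Weyl theorem,
$\delta_g*\lambda^o_k=\lambda^o_k$ for all $k$; that is, $g\in H$. Being
normal, $H^1_\mu$ lies in every conjugate $H_\mu(\bP)$ of $H$. Finally, if
$G$ is abelian, then every $\rho$ is one-dimensional. Hence
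$\sH^1_\mu=\sH^2_\mu$, and the four groups coincide.
\end{proof}

\end{document}
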